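\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\newtheorem*{unremarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Em}[1]{\textbf{#1}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\large\bf Concentration for negatively dependent binary variables\\
by splitting on one coordinate}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Pemantle and Peres proved that a Lipschitz-1 function $f$ of
$k$-homogeneous binary variables with the stochastic covering property
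satisfies $\P(f-\E f\ge a)\le e^{-a^2/(8k)}$. We prove this, with the
same constant, by a short induction that conditions on one coordinate
nonnegatively correlated with $f$. No auxiliary randomness or martingale
inequality is needed. With another choice of coordinate, the same
induction proves their Gauss--Poisson bound for general strong Rayleigh
measures, with four times the exponent and under the weaker hypothesis
of negative regression.

\section{Introduction}

The purpose of this note is to derive the two concentration inequalities
of Pemantle and Peres~\cite{PP} for binary variables from one elementary
computation. The best known instance of these inequalities concerns
spanning trees.

\begin{thm}[\cite{PP}]\label{th:tree}
Choose a spanning tree of a finite connected graph $(V,E)$ uniformly at
random, and let $f$ be a Lipschitz-1 function of its edge indicators.
For every $a>0$,
$$\P(f-\E f\ge a)\le \exp\left(-\frac{a^2}{8|V|}\right).$$
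\end{thm}

What matters is that the denominator involves the number of variables
equal to one, rather than the total number of variables. The general
statements are Theorem~\ref{th:main}, the main theorem of~\cite{PP},
where the number of ones is a constant $k$, and
Theorem~\ref{th:general}, where it is random.

\subsection{Earlier proofs}

In~\cite{PP} the ones are treated as a point process. They are put in a
uniformly random order and revealed in $k$ steps. The resulting
martingale is shown to have increments at most~2, and the
Azuma--Hoeffding inequality is applied. When the number $N$ of ones is
random, this bound is used on each level $\{N=k\}$ and combined with a
second martingale estimate, for $\E(f\mid N)$, in a union bound over
three events. That argument needs several results of Borcea, Br\"and\'en
and Liggett~\cite{BBL} about strong Rayleigh measures: they can be
homogenized, their levels are strong Rayleigh and stochastically
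increasing, and $N$ is a sum of independent Bernoulli variables.

Hermon and Salez~\cite{HS} deduce Theorem~\ref{th:main}, with 32 in
place of~8, from a modified log-Sobolev inequality for a recursively
built Markov chain. Cryan, Guo and Mousa~\cite{CGM} use such an
inequality for homogeneous strongly log-concave measures, a class that
does not contain all the measures in Theorem~\ref{th:main}. Adamczak
and Polaczyk~\cite{AP} extend the martingale proof to weighted Hamming
distances. Adamczak and Kavvadias~\cite{AK}, building on~\cite{KKS},
prove matrix inequalities that contain both theorems up to constants,
using homogenization for the second. Garbe and Vondr\'ak~\cite{GV}
reveal all $n$ coordinates in an adaptive order and obtain the bound
$e^{-a^2/(2n)}$ under negative regression. Their bound depends on $n$
and so does not give either theorem.

\subsection{The present proof}

Suppose that we condition on a single coordinate, which equals one with
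probability $p$. Hoeffding's lemma charges a fixed amount for this step,
and so leads to a bound in terms of $n$. We instead charge an amount $s$
only when the coordinate equals one. The step is then paid for by
\begin{equation}\label{eq:idea}
1-p+pe^{t-s}\le 1+pt\le e^{pt},
\end{equation}
which holds whenever $t-\log(1+t)\le s$. Here $t$ measures the effect of
the coordinate on the conditional mean. For $t\ge0$ the price $t^2/2$ is
enough, and in the homogeneous case some coordinate always has $t\ge0$.

The proof of Theorem~\ref{th:main} in~\cite{PP} is short once the
sampling construction and the Azuma--Hoeffding inequality are in hand.
Ours needs neither, and in full it is about as long as the usual proof
of the Azuma--Hoeffding inequality alone. For Theorem~\ref{th:general}
the saving is larger, since only the choice of the coordinate and of $s$
has to change.

Several ingredients are borrowed. Finding a nonnegatively correlated
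coordinate by summing covariances is the device of Feder and
Mihail~\cite{FM}. An induction on one coordinate, with $k$ dropping by
one on one branch, is used for functional inequalities in~\cite{HS},
following~\cite{JS}. The closest earlier argument is that of~\cite{GV},
which contains the idea of choosing the coordinate adaptively, the
particular choice we make for Theorem~\ref{th:general}, and the estimate
in Lemma~\ref{lem:influence}. Our contribution is to combine these
choices with the one-sided charge~\eqref{eq:idea}. We do not treat the
versions in~\cite{PP} for continuous point processes.

Section~\ref{sec:defs} has the definitions and Section~\ref{sec:results}
the statements, which are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:apps} gives examples, together with a direct proof of
the known fact that strong Rayleigh measures satisfy our hypothesis.

\section{Stochastic covering, negative regression and the strong
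Rayleigh property}\label{sec:defs}

Let $\P$ be a probability measure on $\B_n:=\{0,1\}^n$, with coordinates
$X_1,\dots,X_n$. Write $N_S:=\sum_{j\in S}X_j$ and $N:=\sum_{j=1}^nX_j$.
The measure is \Em{$k$-homogeneous} if $N=k$ almost surely. A function
on $\B_n$ is \Em{Lipschitz-1} if changing one coordinate changes its
value by at most~1. ``Increasing'' is meant in the weak sense. A
\Em{conditioning} of $\P$ is the law of the remaining coordinates after
a set of coordinates, possibly empty, is fixed at values of positive
probability.

Call the coordinate $i$ \Em{free} if $0<\P(X_i=1)<1$, and in that case
put
$$D_ig:=\E(g\mid X_i=1)-\E(g\mid X_i=0).$$
Then $\Cov(g,X_i)=\Var(X_i)\,D_ig$. Summing over $i$ shows that, for any
set $S$ containing a free coordinate,
\begin{equation}\label{eq:pick}
\Cov(g,N_S)\ge0\quad\Longrightarrow\quad
D_ig\ge0\ \text{ for some free } i\in S.
\end{equation}

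\begin{defn}[stochastic covering property]
The measure $\P$ has the \Em{stochastic covering property} (SCP) if, in
every conditioning and for every free $i$, the laws given $X_i=0$ and
given $X_i=1$ can be coupled so that the second sample is obtained from
the first by setting coordinate $i$ to one and changing at most one
other coordinate, from one to zero.
\end{defn}

This restates \cite[Definition~2.1]{PP}. The two samples differ in at
most two places, so for Lipschitz-1 functions $f$,
\begin{equation}\label{eq:two}
|D_if|\le2 .
\end{equation}
Nothing else about the SCP is needed for Theorem~\ref{th:main}. For
Theorem~\ref{th:general} we use the following weaker property.

\begin{defn}[negative regression]
The measure $\P$ has \Em{negative regression} if, in every conditioning
and for every free $i$, we have $D_ig\le0$ for all increasing $g$ that
do not depend on coordinate $i$.
\end{defn}

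This is the case of the usual definition~\cite{GV} in which the two
conditioning events differ in one coordinate. The SCP implies negative
regression, and by definition each of the two properties passes to
conditionings.

\begin{lem}\label{lem:influence}
If $\P$ has negative regression, $i$ is free and $f$ is Lipschitz-1,
then $|D_if|+D_iN\le2$.
\end{lem}

\begin{proof}
Let $f_0$ be $f$ with its $i$th argument set to zero. Both functions
$N-X_i\pm f_0$ are increasing and do not depend on coordinate $i$, so
$D_iN-1+|D_if_0|\le0$. Also $|D_if-D_if_0|\le1$, because
$|f-f_0|\le X_i$.
\end{proof}

Finally, $\P$ is \Em{strong Rayleigh} if the polynomial
$\E\prod_jz_j^{X_j}$ is \Em{stable}, that is, does not vanish when all
the variables lie in the open upper half plane $H$. Such measures have
negative regression. This is due to~\cite{BBL} and is proved again in
Proposition~\ref{pr:SR}.

\section{Results}\label{sec:results}

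\begin{thm}[Gaussian bound, {\cite[Theorem~3.1]{PP}}]\label{th:main}
Suppose that $\P$ is $k$-homogeneous, with $k\ge1$, and has the SCP. For
every Lipschitz-1 function $f$ and every $a>0$,
$$\P(f-\E f\ge a)\le\exp\left(-\frac{a^2}{8k}\right).$$
\end{thm}

\begin{thm}[Gauss--Poisson bound]\label{th:general}
Suppose that $\P$ has negative regression, as is the case if it is
strong Rayleigh or has the SCP, and let $\mu:=\E N$. For every
Lipschitz-1 function $f$ and every $a>0$,
$$\P(f-\E f\ge a)\le\exp\left(-\frac{a^2}{4(a+2\mu)}\right).$$
\end{thm}

\begin{unremarks}
$(i)$ Both theorems apply to $-f$, so they give two-sided bounds with a
factor~2.

$(ii)$ Theorem~3.2 of~\cite{PP} assumes the strong Rayleigh property and
gives $3\exp(-a^2/(16(a+2\mu)))$, with 5 in place of 3 for two sides.
Both bounds follow from Theorem~\ref{th:general}.

$(iii)$ Theorem~\ref{th:main} and its proof remain valid with negative
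regression in place of the SCP, because Lemma~\ref{lem:influence}
gives~\eqref{eq:two} when $N$ is constant.
\end{unremarks}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}}

Fix $\lambda\ge0$ and put $s:=2\lambda^2$. We show by induction on $n$
that, for every homogeneous measure with the SCP and every Lipschitz-1
function $f$,
\begin{equation}\label{eq:claim}
\E e^{\lambda f}\le e^{\E h},\qquad\text{where } h:=\lambda f+sN.
\end{equation}
If no coordinate is free, in particular if $n=0$, then $\P$ is a point
mass and~\eqref{eq:claim} is clear.

Otherwise, since $\Cov(f,N)=0$, we may use~\eqref{eq:pick} to choose a
free $i$ with $D_if\ge0$. By~\eqref{eq:two}, the number
$t:=D_ih=\lambda D_if$ lies in $[0,2\lambda]$. Hence
$t-\log(1+t)\le t^2/2\le s$, that is,
\begin{equation}\label{eq:price}
e^{t-s}\le1+t .
\end{equation}
Put $p:=\P(X_i=1)$ and $m:=\E(h\mid X_i=0)$, so that
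$\E(h\mid X_i=1)=m+t$ and $\E h=m+pt$. Apply the induction hypothesis to
the other $n-1$ coordinates, given each value of $X_i$. These
coordinates contain $N-X_i$ ones, so
\begin{equation}\label{eq:step}
\E e^{\lambda f}\le(1-p)\,e^{m}+p\,e^{m+t-s}
\le e^m(1+pt)\le e^{m+pt}=e^{\E h}.
\end{equation}
This proves~\eqref{eq:claim}. Markov's inequality now gives
$\P(f-\E f\ge a)\le e^{2\lambda^2k-\lambda a}$, and we take
$\lambda=a/(4k)$. \qed

\begin{unremark}
Inequality~\eqref{eq:price} also holds with the smaller value
$s=2\lambda-\log(1+2\lambda)$. Taking $\lambda=a/(4k-2a)$ then gives the
sharper bound $e^{a/2}\,(1-\frac{a}{2k})^k$ for $0<a<2k$.
\end{unremark}

\subsection{Proof of Theorem~\ref{th:general}}

Fix $0\le\lambda\le1/4$ and put $s:=2\lambda^2/(1-2\lambda)$, so that
$s\le\lambda$. We prove~\eqref{eq:claim} for all measures with negative
regression by the same induction. The step~\eqref{eq:step} did not use
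homogeneity, so we need only find a free $i$ for which $t:=D_ih$
satisfies~\eqref{eq:price}.

Since $\Cov(N,N)\ge0$, we may use~\eqref{eq:pick} to choose a free $i$
with $D_iN\ge0$. By Lemma~\ref{lem:influence},
$|t|\le\lambda(|D_if|+D_iN)\le2\lambda$. Therefore
$$t-\log(1+t)=\int_0^t\frac{u\,du}{1+u}
\le\frac{t^2}{2(1-2\lambda)}\le s,$$
which is~\eqref{eq:price}. Thus~\eqref{eq:claim} holds, and
$\P(f-\E f\ge a)\le e^{s\mu-\lambda a}$. For $\lambda=a/(4(a+\mu))$ we
have $s=\lambda a/(a+2\mu)$, and the exponent equals
$-a^2/(4(a+2\mu))$. \qed

\section{Applications}\label{sec:apps}

\subsection{Strong Rayleigh measures}

The following result is contained in~\cite{BBL}, where it is reached
through homogenization. We give a direct proof so that the strong
Rayleigh case depends only on textbook complex analysis. The induction
is that of Feder and Mihail~\cite{FM}. Its last step, which replaces
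their use of homogeneity, follows an argument of Kahn and
Neiman~\cite[Section~2]{KN} for almost exchangeable measures.

\begin{pr}\label{pr:SR}
Every strong Rayleigh measure has negative regression.
\end{pr}

By Hurwitz's theorem, a locally uniform limit of stable polynomials is
stable or identically zero. We may therefore give a variable a real
value, or extract the coefficient of a variable that appears to degree
one (divide by it and let it tend to infinity in $H$), and the result is
stable unless it is zero. Setting variables equal to one another also
preserves stability. In particular, conditionings of a strong Rayleigh
measure are strong Rayleigh.

\begin{lem}\label{lem:schwarz}
If $\P$ is strong Rayleigh, $j$ is free and $j\notin T$, then
$-1\le D_jN_T\le0$.
\end{lem}

\begin{proof}
Let $A(z):=\E[(1-X_j)z^{N_T}]$ and $B(z):=\E[X_jz^{N_T}]$. These are
nonzero polynomials with nonnegative coefficients. By the operations
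just described, $A(z)+wB(z)$ and $B(z)$ are stable. So $r:=A/B$ is
holomorphic on $H$ and has nonnegative imaginary part there. Also
$r'(1)/r(1)=-D_jN_T$.

If $r$ is constant we are done. Otherwise $r(H)\subseteq H$ by the open
mapping theorem, and hence $r'(1)\ge0$. Since $r$ has real coefficients
and is positive on $(0,\infty)$, the function $r/r(1)$ maps
$\C\setminus(-\infty,0]$ holomorphically into itself and fixes~1. This
domain is conformally a disc, so the Schwarz lemma gives
$r'(1)/r(1)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:SR}]
We show by induction on $|S|$ that, for every strong Rayleigh measure
and every increasing $g$ depending only on the coordinates in $S$,
$$\Cov(g,Y)\ge0\qquad\text{for } Y=N_S
\text{ and for } Y=-X_i,\ i\notin S.$$
The second case, applied to each conditioning, is the proposition.

The claim is trivial for empty $S$. A coordinate that is not free can be
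dropped from $S$, so assume that all coordinates in $S$ are free. For
$j\in S$, the induction hypothesis gives $\Cov(g,Y\mid X_j)\ge0$. The
law of total covariance then yields
\begin{equation}\label{eq:total}
\Cov(g,Y)\ge\Var(X_j)\,D_jg\;D_jY .
\end{equation}
This holds for the stated $Y$ and also for $Y=N_{S\setminus\{j\}}$.
Lemma~\ref{lem:schwarz} gives $D_jN_S=1+D_jN_{S\setminus\{j\}}\ge0$ and
$D_j(-X_i)\ge0$. It is therefore enough to find $j\in S$ with
$D_jg\ge0$.

If $S=\{j\}$, then $D_jg\ge0$ because $g$ is increasing. Otherwise take
any $j\in S$ and suppose that $D_jg<0$. Since
$D_jN_{S\setminus\{j\}}\le0$, inequality~\eqref{eq:total} shows that
$\Cov(g,N_{S\setminus\{j\}})\ge0$. By~\eqref{eq:pick}, some other
$\ell\in S$ has $D_\ell g\ge0$.
\end{proof}

\subsection{Examples}

\begin{example}[spanning trees]
Assume $|V|\ge2$, and let $v_e\in\R^{|V|-1}$ be the signed incidence
vector of the edge $e$, with one vertex omitted. By the matrix-tree
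theorem, the generating polynomial of the uniform spanning tree is a
multiple of $\det M$, where $M=\sum_ez_ev_ev_e^{T}$. The vectors $v_e$
span, so if every $z_e\in H$ and $u\ne0$, then
$u^*Mu=\sum_ez_e|v_e^Tu|^2\in H$. Thus $M$ is invertible and the measure
is strong Rayleigh. It is $(|V|-1)$-homogeneous, so
Theorem~\ref{th:tree} follows from Proposition~\ref{pr:SR},
Theorem~\ref{th:main} and Remark~$(iii)$.
\end{example}

\begin{example}[determinantal measures]
A determinantal measure on $\B_n$ with Hermitian kernel $K$ is strong
Rayleigh~\cite{BBL}. Theorem~\ref{th:general} applies with $\mu$ equal
to the trace of $K$.
\end{example}

\begin{example}[Bernoullis with sum in an interval]
Condition independent Bernoulli variables on their sum lying in a given
interval. The resulting law need not be strong Rayleigh, so Theorem~3.2
of~\cite{PP} does not cover it in general. It does have negative
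regression (\cite{Pem}; see also \cite[Section~4]{GV}), so
Theorem~\ref{th:general} applies.
\end{example}

\end{document}
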